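\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}{Corollary}
\begin{document}
\title{Eigenvalues of the Fibonacci Hamiltonian\\ in a background of period two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fibonacci Hamiltonian has no eigenvalues, whatever the phase. We show that every non-constant background of period two, however weak, destroys this property. At one explicit phase the eigenvalues become dense in the spectrum, and the eigenfunctions decay at a stretched exponential rate whose exponent we determine. For a strong background the spectrum is pure point.
\end{abstract}

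\section{Introduction}
The subject of this paper is the family of operators in $\ell^2(\ZZ)$ given by
\begin{equation}\label{op}
(H_{\lambda,w,\theta}\psi)(n)=\psi(n+1)+\psi(n-1)+\bigl(\lambda v_\theta(n)+(-1)^nw\bigr)\psi(n).
\end{equation}
Here $\lambda\ne0$ and $w$ are real, and
$$v_\theta(n)=\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1),\qquad \alpha=\frac{\sqrt5-1}2 .$$
For $w=0$ this is the Fibonacci Hamiltonian. Up to an additive constant, $(-1)^nw$ is the general potential of period two. The spectrum of (\ref{op}) does not depend on $\theta$, and we call it $\Sigma$.

\medskip\noindent
We first describe what is known. For $w=0$, the set $\Sigma$ is a Cantor set of Lebesgue measure zero \cite{bist,s2}. Eigenvalues were excluded for $\theta=0$ by S\"ut\H o \cite{s1}, for generic $\theta$ by Hof, Knill and Simon \cite{hks}, for almost every $\theta$ by Kaminaga \cite{k}, and for every $\theta$ by Damanik and Lenz \cite{dl}. The last result holds for all Sturmian potentials \cite{dkl}.

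Damanik, Fillman and Gohlke \cite{dfg} asked which properties of such operators survive the addition of a periodic potential. They proved that zero-measure spectrum does, for a class of subshifts containing the Sturmian ones. For the absence of eigenvalues they obtained positive results in situations where the known criteria persist. In particular, they excluded eigenvalues on the whole hull for binary simple Toeplitz subshifts with a commensurate background. This leaves open whether the uniform result for the Fibonacci Hamiltonian is stable, already for period two. Recent work on codings of rotations \cite{hp} also concerns the exclusion of eigenvalues. The closest results in the opposite direction are the eigenvalues found by Eichinger and Gohlke \cite{eg} for certain non-minimal substitution subshifts, and the unbounded trace orbits found by Liu, Qu and Yao \cite{lqy} in the Thue--Morse spectrum.

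\medskip\noindent
We show that stability fails for every $w\neq0$. Put
$$\theta_*=\frac{1-\alpha}2,\qquad \gamma=\frac{\log(1+\sqrt2)}{\log(2+\sqrt5)}=0.61\ldots$$

\begin{theorem}\label{t1}
Let $\lambda\ne0$ and $w\ne0$.
\begin{itemize}
\item[(i)] The eigenvalues of $H_{\lambda,w,\theta_*}$ are dense in $\Sigma$, and its continuous spectrum is nowhere dense in $\Sigma$.
\item[(ii)] Every eigenfunction obeys $|\psi(n)|\le Ce^{-c|n|^\gamma}$ with suitable $C,c>0$. No eigenfunction obeys such a bound with an exponent larger than $\gamma$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
For every $\lambda\ne0$ there is $w_0$ such that $H_{\lambda,w,\theta_*}$ has pure point spectrum whenever $|w|\ge w_0$.
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}
\item The phase has to be exceptional. If $q$ is an even Fibonacci number, the potential in (\ref{op}) takes equal values at $n$ and $n+q$ for $-q<n\le q$, unless $\theta$ lies in a set of measure at most $(2q+1)\operatorname{dist}(q\alpha,\ZZ)$. This bound tends to $2/\sqrt5<1$. As in \cite{dp,k}, Gordon's lemma and the ergodicity of $\theta\mapsto\theta+2\alpha$ then exclude eigenvalues for almost every $\theta$.
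\item The potential is generated by a primitive substitution on four letters (see Section 2). It is therefore an example with point spectrum of the kind asked for in \cite{d}. The Lyapunov exponent vanishes at all of its eigenvalues.
\item We do not decide whether a continuous component can be present for small $w\ne0$, and we do not treat longer periods.
\end{enumerate}
Together with \cite{dl}, Theorem \ref{t1} answers the stability question for period two.

\begin{coro}
Let $\lambda\ne0$ and let $V_{\rm per}$ have period two. Then $H_{\lambda,0,\theta}+V_{\rm per}$ is free of eigenvalues for all $\theta$ if and only if $V_{\rm per}$ is constant.
\end{coro}

\noindent
In Section 2 we cut the potential into palindromic blocks and collect the spectral facts we need. In Section 3 we show that the traces over these blocks either stay bounded or grow doubly exponentially. Section 4 contains the proofs of the theorems.

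\section{Basic properties of the potential}
From now on $\theta=\theta_*$. We write $v=v_{\theta_*}$, $V(n)=\lambda v(n)+(-1)^nw$ and $H=H_{\lambda,w,\theta_*}$. Define words by
\begin{equation}\label{words}
s_1=110,\quad t_1=10,\qquad s_{k+1}=s_kt_ks_kt_ks_k,\quad t_{k+1}=s_kt_ks_k ,
\end{equation}
and put $\ell_k=|t_k|$, $\ell_0=0$. By induction, $0s_k$ and $0t_k$ are palindromes, $|s_k|$ is odd, $\ell_k$ is even, and
\begin{equation}\label{len}
\ell_{k+1}=\ell_k+2|s_k|=4\ell_k+\ell_{k-1}.
\end{equation}
In particular $\ell_k\asymp(2+\sqrt5)^k$. The next proposition gives a symmetric variant of the partitions in \cite{dl}.

\begin{prop}\label{part}
The sequence $v$ is even and $v(0)=0$. For every $k\ge1$, the word $v(1)v(2)\ldots$ is a concatenation of blocks $s_k$ and $t_k$ which begins with $s_kt_ks_kt_ks_k$.
\end{prop}
{\it Proof.} We have $v(n)=0$ exactly when $n\alpha\in(-\alpha^2/2,\alpha^2/2)$ modulo $1$, since the endpoints are never hit. This gives the first sentence. Now $2\alpha\equiv\alpha^3$ and $3\alpha\equiv-\alpha^4$. So the first return map to this interval, rescaled to $(-1/2,1/2)$, is
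$$\Phi(x)=\begin{cases}x-\alpha^2,&x>-\alpha^3/2\quad(\mbox{branch $s$, return time }3),\\ x+\alpha,&x<-\alpha^3/2\quad(\mbox{branch $t$, return time }2).\end{cases}$$
Thus $v(1)v(2)\ldots$ is the $\Phi$-itinerary of $0$, with $s_1,t_1$ written for $s,t$.

Next induce $\Phi$ on $(-\alpha^3/2,\alpha^3/2)$. A point $x<\alpha^6/2$ returns along $ststs$ to $x+\alpha^5$, and a point $x>\alpha^6/2$ returns along $sts$ to $x-\alpha^4$. The map $x\mapsto-x/\alpha^3$ conjugates this return map to $\Phi$ and fixes $0$. Hence the itinerary of $0$ is invariant under $s\mapsto ststs$, $t\mapsto sts$.\hfill$\Box$

\medskip\noindent
We call $0$ and the last sites of these blocks the {\it $k$-junctions}. The first five are $0$, $|s_k|$, $|s_k|+\ell_k$, $\ell_{k+1}$ and $\ell_{k+1}+\ell_k$. For $k\ge2$ both blocks begin with $t_k$. Since $0s_k$ and $0t_k$ are palindromes, it follows that
\begin{equation}\label{junction}
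v(m+n)=v(n)\quad\mbox{for every $k$-junction $m$ and all }|n|\le\ell_k .
\end{equation}

The substitution $1\mapsto11010$, $0\mapsto110$ sends $s_k,t_k$ to $s_{k+1},t_{k+1}$. Both images have odd length, so $(v(n),n\bmod2)_{n\ge1}$ is a fixed point of a primitive substitution on four letters. By (\ref{junction}), every finite piece of $V$ occurs on the right half-line. The hull $\Omega$ of $V$ is therefore aperiodic, linearly repetitive and strictly ergodic. Let $L(E)$ be its Lyapunov exponent, an upper semicontinuous function on $\CC$.

\begin{prop}\label{known}
The set $\Sigma$ has Lebesgue measure zero, and $L=0$ on $\Sigma$. On $\CC\setminus\Sigma$, the function $L$ is positive and continuous, and the transfer matrices are uniformly hyperbolic, with stable and unstable directions depending continuously on $E$ and on the point of $\Omega$.
\end{prop}
{\it Proof.} The first sentence is Lenz's theorem \cite{l}; see also \cite{dfg}. For the second, see \cite{j,df}.\hfill$\Box$

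\medskip\noindent
We use transfer matrices adapted to reflections. The {\it data} of a solution of $H\psi=E\psi$ at $n$ are
$$\Bigl(\psi(n),\ \tfrac12\bigl(\psi(n+1)-\psi(n-1)\bigr)\Bigr)^{T}.$$
With $e_n=(E-V(n))/2$, the step from $n$ to $n+1$ is given by
\begin{equation}\label{step}
\begin{pmatrix}e_n&1\\ e_ne_{n+1}-1&e_{n+1}\end{pmatrix}
=\begin{pmatrix}1&0\\ e_{n+1}&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\ e_n&1\end{pmatrix}.
\end{equation}
Let $T(m,n)$ be the resulting matrix from $m$ to $n$. Put $\sigma=\operatorname{diag}(1,-1)$ and $A^\#=\sigma A^{-1}\sigma$ for $A\in SL(2,\CC)$. This operation exchanges the diagonal entries and reverses products. Hence reversing the string $V(m),\ldots,V(n)$ turns $T(m,n)$ into $T(m,n)^\#$.

Let $X_k$ be the matrix across $0s_k$, started at an even site. Started at an odd site, the same word gives $X_k^\#$. Let $P_k$ and $Q_k$ be the matrices across $0t_k$, started at an even and an odd site respectively. Then $P_k^\#=P_k$ and $Q_k^\#=Q_k$, and (\ref{words}) gives
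\begin{equation}\label{matrec}
P_{k+1}=X_k^\#Q_kX_k,\qquad Q_{k+1}=X_kP_kX_k^\#,\qquad X_{k+1}=X_kP_kP_{k+1}.
\end{equation}
By (\ref{step}), these formulas also hold for $k=0$ if we set
$$X_0=\begin{pmatrix}e&1\\ ef-1&f\end{pmatrix},\quad P_0=Q_0=\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix},\quad e=\frac{E-w}2,\quad f=\frac{E+w}2 .$$
Put $Z_k=X_k^\#X_k$ and define polynomials in $E$ by
$$P_k=\begin{pmatrix}p_k&b_k\\ c_k&p_k\end{pmatrix},\quad q_k=\tfrac12\tr Q_k,\quad y_k=\tfrac12\tr P_kP_{k+1},\quad z_k=\tfrac12\tr Z_k .$$
The initial values are $p_0=q_0=1$ and
\begin{equation}\label{init}
z_0=2ef-1,\quad p_1=z_0-\lambda e,\quad q_1=z_0-\lambda f,\quad y_0=z_0-\lambda(e+f)+\tfrac12\lambda^2 .
\end{equation}
For $k\ge1$, the polynomials $2p_k$, $2q_k$, $2y_{k-1}$, $2z_k$ are discriminants of periodic operators. They are monic, of degrees $\ell_k$, $\ell_k$, $\ell_{k-1}+\ell_k$, $\ell_{k+1}-\ell_k$, and their zeros satisfy $|E|\le2+|\lambda|+|w|$.

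\begin{lemma}\label{asym}
Uniformly on compact subsets of $\CC\setminus\Sigma$, the three quantities
$$\frac{\log|p_k|}{\ell_k},\qquad\frac{\log|q_k|}{\ell_k},\qquad\frac{\log|y_k|}{\ell_k+\ell_{k+1}}$$
converge to $L$.
\end{lemma}
{\it Proof.} For $k\ge2$ we have $P_k=T(0,\ell_k)$, $Q_k=T(|s_k|,|s_k|+\ell_k)$ and $P_kP_{k+1}=T(0,\ell_k+\ell_{k+1})$. In each case the two endpoints are $(k-1)$-junctions of equal parity. By (\ref{junction}) and Proposition \ref{known}, the distance between the hyperbolic splittings at the two endpoints tends to zero. So the trace is comparable to the expansion factor along the unstable direction. The logarithm of that factor is a Birkhoff sum of a continuous function, and unique ergodicity gives the claim.\hfill$\Box$

\medskip\noindent
Let $u$ and $\tilde u$ be the solutions with data $(1,0)^T$ and $(0,1)^T$ at the origin. They are even and odd respectively. For $k\ge2$ their data at $\ell_k$ are the columns of $P_k$. Let $\mu$ and $\tilde\mu$ be the spectral measures of $\delta_0$ and $\varphi=\frac12(\delta_1-\delta_{-1})$, and let
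$$G(E)=\int\frac{d\mu(x)}{x-E},\qquad \tilde G(E)=\int\frac{d\tilde\mu(x)}{x-E}.$$
Regarding $u(n)$ and $\tilde u(n)$ as polynomials in the energy, we have
\begin{equation}\label{poly}
u(n)(H)\,\delta_0=\tfrac12(\delta_n+\delta_{-n}),\qquad \tilde u(n)(H)\,\varphi=\tfrac12(\delta_n-\delta_{-n}).
\end{equation}
In particular $\mu+\tilde\mu$ is a maximal spectral measure for $H$.

\begin{lemma}\label{meas}
\begin{itemize}
\item[(i)] For $\mu$-almost every $E$ we have $|p_k|,|c_k|\le k$ for all large $k$. For $\tilde\mu$-almost every $E$ we have $|p_k|,|b_k|\le k$ for all large $k$.
\item[(ii)] $\int|c_k|\,d\mu\to0$.
\end{itemize}
\end{lemma}
{\it Proof.} By (\ref{poly}), $\int(p_k^2+c_k^2)\,d\mu\le1$ and $\int(p_k^2+b_k^2)\,d\tilde\mu\le1$ for $k\ge2$. Part (i) follows from the Borel--Cantelli lemma.

Both measures are singular by Proposition \ref{known}. They are therefore carried by the sets where $|G(E+i0)|=\infty$ and $|\tilde G(E+i0)|=\infty$, respectively. These sets are disjoint, because the Schur complement formula gives $1/G=V(0)-E-4\tilde G$. Thus $\mu\perp\tilde\mu$.

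By (\ref{poly}), $c_k(H)\delta_0$ is half the difference of the translates of $\varphi$ to $\ell_k$ and $-\ell_k$. In view of (\ref{junction}), each moment of $c_k^2\mu$ eventually equals that of $\tilde\mu/2$. So $c_k^2\mu\to\tilde\mu/2$ weakly. Given $\eta>0$, choose a continuous $g$ with $0\le g\le1$, $\int g\,d\tilde\mu<\eta$ and $\int(1-g)\,d\mu<\eta$. The Cauchy--Schwarz inequality gives
$$\int|c_k|\,d\mu\le\Bigl(\int gc_k^2\,d\mu\Bigr)^{1/2}+\Bigl(\int(1-g)\,d\mu\Bigr)^{1/2}\le2\sqrt\eta$$
for large $k$.\hfill$\Box$

\section{The escape lemma}
For $w=0$ the traces obey the Fibonacci trace map, and S\"ut\H o \cite{s1} showed that an unbounded orbit escapes very quickly. In this section we prove a statement of this type for the larger system (\ref{matrec}). Constants $C$ in this section depend only on $\lambda$.

Fix $k\ge0$ and consider the table
$$F(i,j)=\tfrac12\tr\bigl(P_{k+1}^i(P_kZ_k)^jZ_k^{-1}\bigr),\qquad 0\le i,j\le3 .$$
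Since $\tr P_kZ_k=2q_{k+1}$, the Cayley--Hamilton theorem gives
\begin{equation}\label{ch}
\begin{split}
F(i+1,j)+F(i-1,j)&=2p_{k+1}F(i,j),\\
F(i,j+1)+F(i,j-1)&=2q_{k+1}F(i,j).
\end{split}
\end{equation}
By (\ref{matrec}),
$$Z_{k+1}=P_{k+1}P_kZ_kP_kP_{k+1},\qquad P_{k+2}=P_{k+1}P_kZ_kP_kZ_kP_kP_{k+1}.$$
Hence the table, with $i$ as row index, has the form
\begin{equation}\label{table}
F=\begin{pmatrix}z_k&p_k&*&*\\ q_k&y_k&*&*\\ *&*&z_{k+1}&p_{k+2}\\ *&*&q_{k+2}&y_{k+1}\end{pmatrix}.
\end{equation}
We often omit the index $k$ and write one prime for $k+1$, two for $k+2$. Eliminating the starred entries by (\ref{ch}) yields
\begin{align}
z'&=4p'q'y-2p'q-2q'p+z,\label{r1}\\
p''&=2q'z'-2p'y+p,\label{r2}\\
q''&=2p'z'-2q'y+q,\label{r3}\\
y'&=2p'p''+2q'q''-4p'q'z'+y.\label{r4}
\end{align}
There are two conserved quantities. The second comes from a Gram matrix, a device familiar from character varieties of surfaces with two boundary components (compare \cite{fw}).

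\begin{prop}\label{inv}
Put $\kappa=1+\lambda^2/2$. Then
\begin{equation}\label{pf}
pq+p'q'-yz=\kappa .
\end{equation}
Moreover, every block $\left(\begin{smallmatrix}f_1&f_2\\ f_3&f_4\end{smallmatrix}\right)$ formed by adjacent rows and columns of $F$ satisfies
\begin{multline}\label{gram}
f_1^2+f_2^2+f_3^2+f_4^2+p'^2+q'^2+4p'q'f_2f_3\\
=1+\kappa^2+2p'(f_1f_3+f_2f_4)+2q'(f_1f_2+f_3f_4).
\end{multline}
\end{prop}
{\it Proof.} By (\ref{ch}), all these blocks have the same determinant. In particular $yz-pq=y'z'-p''q''$, so the left side of (\ref{pf}) does not depend on $k$. Its value follows from (\ref{init}). The common determinant is thus $p'q'-\kappa$.

If $A^\#=A$, then $\sigma A$ and $A\sigma$ are traceless involutions. So $A_i=\sigma P_{k+1}^i$ and $B_j=(P_kZ_k)^jZ_k^{-1}\sigma$ are traceless involutions. For the form $\langle A,B\rangle=\frac12\tr AB$ we have
$$\langle A_i,A_{i+1}\rangle=p',\qquad\langle B_j,B_{j+1}\rangle=q',\qquad\langle A_i,B_j\rangle=F(i,j).$$
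The traceless matrices form a three-dimensional space, so the Gram determinant of $A_i,A_{i+1},B_j,B_{j+1}$ vanishes. This reads
\begin{multline*}
(1-p'^2)(1-q'^2)+(f_1f_4-f_2f_3)^2=f_1^2+f_2^2+f_3^2+f_4^2\\
-2p'(f_1f_3+f_2f_4)-2q'(f_1f_2+f_3f_4)+2p'q'(f_1f_4+f_2f_3).
\end{multline*}
Substituting $f_1f_4=f_2f_3+p'q'-\kappa$ gives (\ref{gram}).\hfill$\Box$

\medskip\noindent
For the rest of the section $E$ is real. Set
$$M_k=\max(1,|p_k|,|q_k|),\qquad m_k=\min(|p_k|,|q_k|),$$
$$N_k=\max(M_k,M_{k+1},|y_k|,|z_k|).$$

\begin{lemma}\label{centre}
If $k\ge0$ and $S\ge\max(N_k,N_{k+1})$, then
$$|y_k|,|z_{k+1}|\le\frac{2S}{M_{k+1}},\qquad M_{k+1}\le C(1+m_{k+1})^3\Bigl(\frac S{M_{k+1}}\Bigr)^2 .$$
\end{lemma}
{\it Proof.} Write $M=M_{k+1}$ and $m=m_{k+1}$. The case $M=1$ is trivial. Transposing $F$ exchanges the roles of $p$ and $q$, so we may assume $|q'|=M$ and $|p'|=m$.

The entries displayed in (\ref{table}) are bounded by $S$. The first line of (\ref{ch}) gives $|F(2,0)|,|F(1,3)|\le(2m+1)S$. The second line then gives
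$$|F(2,1)|,|F(1,2)|\le(1+m)S/M\le2S .$$
Using the second line once more, we get $|F(1,1)|,|F(2,2)|\le3S/(2M)$. This proves the first claim. All entries of the central block are now bounded by $B=2(1+m)S/M$. For this block, (\ref{gram}) implies $M^2\le1+\kappa^2+(4m+8)MB^2$, which proves the second claim.\hfill$\Box$

\begin{lemma}[Escape lemma]\label{escape}
There is $C_0=C_0(\lambda)>1$ such that every real $E$ satisfies one of the following.
\begin{itemize}
\item[(i)] $N_k\le\max(C_0,N_0)$ for all $k$.
\item[(ii)] $N_k\ge C_0$ and $N_{k+1}\ge N_k^{21/20}$ for all large $k$.
\end{itemize}
\end{lemma}
{\it Proof.} Let $k\ge1$ and $S=\max(N_{k-1},N_k,N_{k+1})$.

\medskip\noindent{\it Claim.} $N_k\le CS^{17/18}$.

\medskip\noindent{\it Proof of the claim.} Lemma \ref{centre} gives $|z|\le2S/M_k$ and $|y|\le2S/M_{k+1}$. For the upper left block, (\ref{gram}) says
\begin{multline}\label{g0}
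y^2+z^2+p^2+q^2+p'^2+q'^2+4pqp'q'\\
=1+\kappa^2+2y(pp'+qq')+2z(pq'+qp').
\end{multline}
The last two terms are together at most $4M_kM_{k+1}(|y|+|z|)\le16S^2$ in modulus. Hence $|pq\cdot p'q'|\le CS^2$.

Let $M_j$ be the larger of $M_k$ and $M_{k+1}$, and put $h=S/M_j\ge1$. By (\ref{pf}), $|pq+p'q'|\le ChS$. The bounds on product and sum show that $|pq|$ and $|p'q'|$ are both at most $ChS$. Thus $m_j\le Ch^2$, and Lemma \ref{centre} gives $M_j\le Ch^8$. In other words,
$$M_k,\ M_{k+1}\le CS^{8/9}.$$
Now let $Y=\max(|y|,|z|)$. By (\ref{g0}),
$$Y^2\le1+\kappa^2+4(M_kM_{k+1})^2+8M_kM_{k+1}Y,$$
so $Y\le CM_kM_{k+1}$. One of the numbers $YM_k$, $YM_{k+1}$ is at most $2S$. Therefore $Y^2\le CS^{17/9}$, and the claim follows.

\medskip\noindent
By the claim, if $C_0$ is large enough, then $N_k\ge\max(C_0,N_{k-1})$ implies $N_{k+1}\ge N_k^{21/20}$. If this hypothesis holds for one $k\ge1$, it holds for all later ones, and we are in case (ii). If it never holds, we are in case (i).\hfill$\Box$

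\medskip\noindent
Let $\mathcal B$ be the set of real $E$ in case (i). It is closed, and on bounded subsets of $\mathcal B$ the traces are bounded uniformly in $k$.

\begin{coro}\label{large}
For fixed $\lambda\ne0$ and all sufficiently large $|w|$, we have $\mathcal B\cap\Sigma=\emptyset$.
\end{coro}
{\it Proof.} Let $|w|\ge1$ and $E\in\mathcal B\cap\Sigma$. Then $E$ is within $2+|\lambda|$ of $w$ or $-w$, so one of $|e|,|f|$ is at most $C$. By (\ref{init}) we have $N_0\le C|w|$, and hence $N_1\le C|w|$. On the other hand $p_1-q_1=\lambda w$, so $M_1\ge|\lambda w|/2$. Lemma \ref{centre} with $k=0$ and $S=C|w|$ gives $|y_0|\le C$. Since
$$p_1-y_0=\lambda f-\tfrac12\lambda^2,\qquad q_1-y_0=\lambda e-\tfrac12\lambda^2,$$
we get $m_1\le C$. The second bound of Lemma \ref{centre} now gives $M_1\le C$. Thus $|w|\le C$.\hfill$\Box$

\section{Existence of eigenvalues}
Both theorems follow from the next two propositions.

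\begin{prop}\label{loc}
Let $E\in\RR\setminus\mathcal B$. If $|p_k|,|c_k|\le k$ for all large $k$, then $u$ obeys the bound in Theorem \ref{t1}\,(ii), and no such bound with a larger exponent. If $|p_k|,|b_k|\le k$ for all large $k$, the same is true of $\tilde u$.
\end{prop}

\begin{prop}\label{dense}
If $\lambda w\ne0$, then $\mathcal B\cap\Sigma$ is nowhere dense in $\Sigma$.
\end{prop}

\noindent{\it Proof of Theorems \ref{t1} and \ref{t2}.} By Lemma \ref{meas}\,(i) and Proposition \ref{loc}, $(\mu+\tilde\mu)$-almost every $E\notin\mathcal B$ is an eigenvalue. There are only countably many eigenvalues, so the continuous spectrum lies in the closed set $\mathcal B\cap\Sigma$. With Corollary \ref{large} this proves Theorem \ref{t2}. It also shows that every point of $\Sigma\setminus\mathcal B$ lies in the closure of the set of eigenvalues. Theorem \ref{t1}\,(i) thus follows from Proposition \ref{dense}.

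For (ii), let $E$ be any eigenvalue. It is simple, so the eigenfunction is a multiple of $u$ or of $\tilde u$. Accordingly $(p_k,c_k)\to0$ or $(p_k,b_k)\to0$. By Proposition \ref{loc}, it remains to see that $E\notin\mathcal B$. The diagonal entries of $P_kP_{k+1}=T(0,\ell_k+\ell_{k+1})$ are $pp'+bc'$ and $pp'+cb'$, and
\begin{equation}\label{xi}
bc'+cb'=2(y-pp'),\qquad bc'\cdot cb'=(p^2-1)(p'^2-1).
\end{equation}
One of these diagonal entries belongs to the data of the eigenfunction at $\ell_k+\ell_{k+1}$, so it tends to zero. Hence one of $bc'$, $cb'$ tends to zero while their product tends to $1$. This forces $|y_k|\to\infty$.\hfill$\Box$

\medskip\noindent{\it Proof of Proposition \ref{loc}.} We treat $u$ first. Throughout, $k$ is large and constants may depend on $E$. Each use of (\ref{ch}) enlarges the maximal entry of a block by a factor of at most $3M_{k+1}$. Hence
\begin{equation}\label{two}
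N_k^{21/20}\le N_{k+1}\le81M_{k+1}^4N_k\le81N_k^5 .
\end{equation}
We write $\eps_k$ for any quantity that is $O(N_k^{-\eta})$ for some $\eta>0$. By (\ref{two}), this class is stable under shifts of the index, multiplication by powers of $k$, and summation over all indices $\ge k$.

\medskip\noindent{\it Step 1: the traces.} By (\ref{two}), $1/M_{k+1}=\eps_k$. As $|p_{k+1}|\le k+1$, it follows that $1/q_{k+1}=\eps_k$. From (\ref{r2}) we get $|z'|\le|q'z'|\le CkN_k$, and then (\ref{r4}) gives
$$y'=2q'q''+O(k^2N_k).$$
The numbers $p',p'',q',z'$ are also $O(k^2N_k)$, and $k^2N_k=\eps_kN_{k+1}$. So $N_{k+1}$, $|y'|$ and $2|q'q''|$ agree up to factors $1+\eps_k$. Shifting the index and using (\ref{r3}), we obtain
\begin{equation}\label{yq}
y_k=2q_kq_{k+1}(1+\eps_k),\qquad \frac{q_{k+2}}{q_{k+1}}=-2y_k(1+\eps_k).
\end{equation}
Now (\ref{pf}) gives $|q_kz_k|\le Ck$, and then (\ref{r2}) gives $|p_{k+1}y_k|\le Ck$. In particular
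\begin{equation}\label{small}
p_k=\eps_k,\qquad z_k=\eps_k .
\end{equation}
By (\ref{yq}), the numbers $a_k=\log|2q_k|$ satisfy $a_{k+2}=2a_{k+1}+a_k+\eps_k$. They tend to infinity, so
\begin{equation}\label{rate}
\log N_k\asymp\log|q_k|\asymp(1+\sqrt2)^k\asymp\ell_k^\gamma .
\end{equation}

\noindent{\it Step 2: their derivatives.} A dot denotes $d/dE$. Let $D_k$ be the largest modulus among $\dot p,\dot q,\dot p',\dot q',\dot y,\dot z$. Differentiate (\ref{r1})--(\ref{r4}) in turn. By (\ref{yq}) and (\ref{small}),
\begin{align*}
\dot z'&=q'y\,(4\dot p'+\eps_kD_k),&\dot p''&=q'^2y\,(8\dot p'+\eps_kD_k),\\
\dot q''&=q'y\,\eps_kD_k,&\dot y'&=q'^2y\,\eps_kD_k .
\end{align*}
Also $q_{k+3}/q_{k+2}=8q'^2y(1+\eps_k)$ by (\ref{yq}). Therefore
$$\frac{D_{k+1}}{|q_{k+3}|}\le(1+\eps_k)\frac{D_k}{|q_{k+2}|},$$
and these ratios are bounded. The formula for $\dot p''$ then says that $\dot p_{k+2}/q_{k+3}-\dot p_{k+1}/q_{k+2}=\eps_k$. So there is a constant $\beta_1$ with
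\begin{equation}\label{pdot}
\dot p_k/q_{k+1}=\beta_1+\eps_k .
\end{equation}

\noindent{\it Step 3: the entry $c_k$.} We have $b_kc_k=p_k^2-1=-1+\eps_k$. By (\ref{xi}), for each $k$ there is a sign such that
$$|c_{k+1}/c_k|=|2y_k|^{\pm1}(1+\eps_k).$$
Whatever the signs are, (\ref{yq}) shows that $|c_kq_{k+1}|$ stays bounded away from zero. A plus sign at $k$ would then give $|c_{k+1}|\ge|y_kc_k|\ge|q_k|/C$. For large $k$ this contradicts $|c_{k+1}|\le k+1$. So the sign is eventually minus, and there is $\beta_2>0$ with
\begin{equation}\label{cq}
|c_kq_{k+1}|=\beta_2+\eps_k .
\end{equation}

\noindent{\it Step 4: the norm of $u$.} Write $\ell=\ell_k$. Let $\sum'$ denote the sum over $0\le n\le\ell$ with weight $1/2$ at both ends, and put $K_k=\sum'u(n)^2$. Differentiating (\ref{step}) gives
$$\dot P_k={\sum}'\;T(n,\ell)\begin{pmatrix}0&0\\1&0\end{pmatrix}T(0,n).$$
The string $V(0),\ldots,V(\ell)$ is a palindrome, so $T(n,\ell)=T(0,\ell-n)^\#$. It follows that $\dot p_k=\sum'u(\ell-n)\tilde u(n)$. The same symmetry gives $u(\ell-n)=p_ku(n)-c_k\tilde u(n)$. Consequently
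$$c_k\dot p_k=-K_k+p_k{\sum}'u(n)u(\ell-n),\qquad\mbox{so}\qquad|c_k\dot p_k+K_k|\le|p_k|K_k .$$
By (\ref{small}), (\ref{pdot}) and (\ref{cq}), we conclude that $K_k=|\beta_1|\beta_2+\eps_k$. Hence
$$u(n)^2\le2(K_{k+1}-K_k)=\eps_k\qquad\mbox{for }\ell_k\le n\le\ell_{k+1}.$$
By (\ref{rate}), this is the asserted decay. By (\ref{cq}) and (\ref{rate}) we also have
$$|u(\ell_k+1)-u(\ell_k-1)|=2|c_k|\ge e^{-C\ell_k^\gamma},$$
which excludes larger exponents.

For $\tilde u$, exchange $b$ and $c$ in Step 3. In Step 4 use $\tilde u(\ell-n)=b_ku(n)-p_k\tilde u(n)$. This gives $|b_k\dot p_k-\tilde K_k|\le|p_k|\tilde K_k$ for $\tilde K_k=\sum'\tilde u(n)^2$, and the rest is unchanged.\hfill$\Box$

\medskip\noindent{\it Proof of Proposition \ref{dense}.} We compare $p_k$ and $q_k$ off the spectrum. Put
$$R_k=q_k/p_k\quad(k\mbox{ even}),\qquad R_k=p_k/q_k\quad(k\mbox{ odd}).$$

\noindent{\it Step 1: the limit of $R_k$.} Let $W_k=p_kp_{k+1}-q_kq_{k+1}$. By (\ref{r2}) and (\ref{r3}),
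\begin{equation}\label{W}
W_k=W_{k-1}-2y_{k-1}(p_k^2-q_k^2).
\end{equation}
Lemma \ref{asym} and (\ref{len}) give $\log|W_k|\le(\ell_{k+1}-\ell_k)L+o(\ell_k)$, locally uniformly on $\CC\setminus\Sigma$. The difference $R_{k+1}-R_k$ equals $W_k/(p_kq_{k+1})$ for even $k$ and $-W_k/(q_kp_{k+1})$ for odd $k$. So $R_k$ converges to a holomorphic function $R$ on $\CC\setminus\Sigma$, and
\begin{equation}\label{pade}
\log|R-R_k|\le-2\ell_kL+o(\ell_k)
\end{equation}
locally uniformly. At a point where $R^2\ne1$ we have $\log|p_k^2-q_k^2|=2\ell_kL+o(\ell_k)$. There the last term of (\ref{W}) dominates, and $R_{k+1}-R_k$ dominates the later differences. Hence {\it equality holds in (\ref{pade}) at every point where $R^2\ne1$}.

These points are dense. Indeed, $d_k=p_k-q_k$ satisfies
$$d_0=0,\qquad d_1=\lambda w,\qquad d_{k+2}=-2(z_{k+1}+y_k)d_{k+1}+d_k .$$
Comparing degrees, we see that the leading term of $d_k$ is $(-1)^{k-1}\lambda wE^{\ell_k-2}$. Thus
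$$R_k(E)=1+2\lambda wE^{-2}+O(E^{-3})\qquad(k\ge1).$$
All $R_k$ are holomorphic outside a fixed disc, so $R$ has the same expansion. Since $\lambda w\ne0$, the function $R$ is not constant. The set $\CC\setminus\Sigma$ is connected, so $R^2=1$ only on a discrete subset of it.

\medskip\noindent{\it Step 2: the decaying solution.} For $E\notin\Sigma$, the solution $Gu+\frac12\tilde u$ agrees with $(H-E)^{-1}\delta_0$ on $n\ge0$, so it decays at $+\infty$. Here $G\ne0$, since otherwise $\tilde u$ would be an eigenfunction. Its data at $\ell_k$ are
$$\begin{pmatrix}\rho_k\\ r_k\end{pmatrix}=P_k\begin{pmatrix}G\\1/2\end{pmatrix},\qquad\mbox{in particular}\quad r_k=Gc_k+\tfrac12p_k .$$
Locally uniformly, $\rho_k,r_k\to0$. Moreover $\rho_k/r_k\to2G$, by (\ref{junction}) and the continuity of the stable direction. Since $\det P_k=1$, we have $p_kr_k-c_k\rho_k=\frac12$. Multiplying by $G$ and eliminating $Gc_k$ gives
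$$p_kr_k\Bigl(G+\frac{\rho_k}{2r_k}\Bigr)=\frac G2+\rho_kr_k .$$
Thus $p_kr_k\to1/4$, and along even $k$
\begin{equation}\label{qr}
q_kr_k\to R/4\qquad\mbox{locally uniformly on }\CC\setminus\Sigma .
\end{equation}

\noindent{\it Step 3: continuation of $R$.} Suppose that $\mathcal B$ contains a non-empty relatively open subset of $\Sigma$. As $\Sigma$ has measure zero, there is an open disc $\mathcal D$ centred on $\RR$ with
$$\partial\mathcal D\cap\Sigma=\emptyset,\qquad\emptyset\ne\mathcal D\cap\Sigma\subset\mathcal B .$$
For every polynomial $g$, Cauchy's formula gives
$$-2\pi i\int_{\mathcal D}gq_kc_k\,d\mu=\oint_{\partial\mathcal D}gq_kc_kG\,dE=\oint_{\partial\mathcal D}gq_kr_k\,dE .$$
The $q_k$ are uniformly bounded on $\mathcal D\cap\Sigma$, so the left side tends to zero by Lemma \ref{meas}\,(ii). By (\ref{qr}), $\oint_{\partial\mathcal D}gR\,dE=0$ for all $g$. Hence the Laurent series of $R$ on an annulus around $\partial\mathcal D$ has no negative powers. Since $\mathcal D\setminus\Sigma$ is connected, $R$ extends holomorphically to all of $\mathcal D$.

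Let $L_0=\min_{\partial\mathcal D}L>0$ and let $k$ be even. By (\ref{pade}) and Lemma \ref{asym},
$$\log|q_k-Rp_k|\le-\ell_kL_0+o(\ell_k)$$
on $\partial\mathcal D$. By the maximum principle the same bound holds in $\mathcal D$. At each $E\in\mathcal D\setminus\Sigma$ with $R(E)^2\ne1$, the left side equals $-\ell_kL(E)+o(\ell_k)$ by Step 1. So $L\ge L_0$ on a dense subset of $\mathcal D$, and by upper semicontinuity on all of $\mathcal D$. This contradicts the vanishing of $L$ on $\mathcal D\cap\Sigma$.\hfill$\Box$

\end{document}
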